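# A necessary and sufficient condition for tail-optimal rank-based scheduling in the heavy-tailed M/G/1 queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** A SOAP policy serves the job of lowest rank, where the rank depends on the job's own characteristics and attained service. For the M/G/1 queue with heavy-tailed job sizes, we give necessary and sufficient conditions for such a policy to be weakly or strongly tail-optimal. We also find the exact response time asymptotics for a class of SOAP policies containing all the weakly optimal ones. As a consequence, the Gittins policy is strongly tail-optimal whatever the scheduler knows about job sizes. Finally, we prove a conjecture of Yu and Scully on the best tail constant over all policies.

## 1 Introduction

Consider an M/G/1 queue with arrival rate $\lambda$, job size $X$ and load $\rho=\lambda\mathbf EX<1$. Write $\bar F(t)=\mathbf P(X>t)$, and let $T$ be the stationary response time. When $\bar F$ is regularly varying, the order of service determines the order of magnitude of $\mathbf P(T>t)$. Under first-come first-served (FCFS), it is classical [4] that
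$$\mathbf P(T>t)\sim\frac{\lambda}{1-\rho}\,\mathbf E(X-t)^+,\qquad t\to\infty .\tag{1.1}$$
Under processor sharing, shortest remaining processing time (SRPT) and foreground-background (FB), the tail is lighter by a factor of order $t$:
$$\mathbf P(T>t)\sim\bar F((1-\rho)t).\tag{1.2}$$
See [12, 13, 20] and the surveys [1, 2]. We call a policy *weakly tail-optimal* if $\mathbf P(T>t)=O(\bar F(t))$, and *strongly tail-optimal* if (1.2) holds.

This paper determines which policies have these properties within the SOAP class of Scully, Harchol-Balter and Scheller-Wolf [15]. Under a SOAP policy, a job of age $a$, meaning one that has received $a$ units of service, has a rank $r(a)$. The job of lowest rank is served. The class contains FCFS, SRPT, FB, static priorities, scheduling by predicted sizes, and the Gittins policy, which minimizes $\mathbf ET$.

The characterization problem was taken up by Scully, van Kreveld, Boxma, Dorsman and Wierman [17]. For ranks that depend on age alone, they proved (1.2) under power-law bounds on the intervals where the rank is low. Scully and van Kreveld [16, Theorem 4.6] weakened these bounds enough to cover the Gittins policy without size information. For light tails, [16] gives a complete classification of decay rates. For heavy tails, both papers give sufficient conditions only, and to our knowledge no necessary and sufficient condition was known. More recent work [9, 10] constructs particular tail-optimal policies for several servers.

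Our answer involves a single function. Let $W'$ be the highest rank reached by an independent second job, and set
$$\Phi(t)=\int_0^\infty\mathbf P\big(X>a+t,\ \ r(b)\le W'\text{ for all }b\in[a,a+t]\big)\,da .\tag{1.3}$$
Thus $\Phi(t)$ measures how often one job can hold up another for $t$ units of time. If $\bar F$ is intermediately regularly varying, we show that
$$\begin{aligned}\text{the policy is weakly tail-optimal}&\iff\Phi(t)=O(\bar F(t)),\\ \text{the policy is strongly tail-optimal}&\iff\Phi(t)=o(\bar F(t)).\end{aligned}\tag{1.4}$$
The rank may depend on the size in any way, and no moment beyond the first is assumed. Since $\Phi$ does not involve $\lambda$, a SOAP policy that is tail-optimal at one load is tail-optimal at every load. The conditions of [16, 17] turn out not to be necessary. For instance, with Pareto sizes of index $\alpha$ and demotion at ages $b_{n+1}=b_n^\theta$, the condition of [16] requires $\theta<2-1/\alpha$, whereas (1.2) holds exactly when $\theta<\alpha$.

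We also justify (1.2) as a benchmark outside the SOAP class. Building on Wierman and Zwart [18], Yu and Scully [19, Appendix A] showed that no policy has a smaller tail constant when $\bar F$ is regularly varying. They conjectured the same under intermediate regular variation. Theorem 3.4 proves this.

The arguments in [16, 17] bound moments of the response time given the size. We instead group the later arrivals into busy periods and regard each of them as one jump of a compound Poisson variable. Estimates on truncated moments, uniform in the rank, show that these jumps may be replaced by their mean. What remains is a geometric sum in which we count the large terms. One large term arises either from the job's own size or from a long low-rank interval of an earlier job, and $\Phi$ accounts for the second possibility.

Like [16, 17], we use real-valued ranks and break ties in FCFS order. Other tie-breaking rules and multi-server queues are not covered by (1.4).

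Section 2 sets up the model and the tools, and Section 3 states the main results. The proofs are in Sections 4–6.

## 2 Preliminaries

The lemmas stated here are proved in Section 4. The following assumption is in force for all SOAP policies. Piecewise monotonicity is the usual regularity requirement [15, 16].

**Assumption 2.1.** The jobs are i.i.d. copies of a pair $J=(X,r)$ and are independent of the Poisson arrival process. Here $X>0$, $\rho<1$, and $r:[0,X)\to\mathbb R$ is a random function with bounded paths. The set $[0,X)$ splits into finitely many intervals, possibly single points, on each of which $r$ is monotone.

### 2.1 SOAP policies

The server works preemptively on the job of lowest current rank, with ties going to the earliest arrival. The choices $r(a)=0$, $r(a)=a$ and $r(a)=X-a$ give FCFS, FB and SRPT.

If the paths of $r$ are step functions, this rule is unambiguous. Each job is then a finite list of stages of constant rank, and a stage of length zero is passed as soon as the job is selected. For general paths the rule may force jobs to share the server. We then round ranks up to the grid $2^{-n}\mathbb Z$ and let $n\to\infty$. Lemma 2.2 includes the convergence of the law of $T$. This convention treats a supremum of $r$ as if it were attained; such corner cases are discussed in [15, Appendix C].

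Define the worst future rank and the worst rank by
$$W(a)=\sup_{a\le b<X}r(b),\qquad W=W(0).$$
For a level $w\in\mathbb R$, put
$$Y(w)=X\wedge\inf\{a:r(a)>w\},\qquad\rho_w=\lambda\mathbf EY(w),\qquad\kappa_w=1-\lambda\mathbf EY(w-).$$
The function $Y$ is nondecreasing and right-continuous, and $1-\rho\le1-\rho_w\le\kappa_w\le1$. Let $I$ run over the connected components of $\{a\in[0,X):r(a)\le w\}$, and set
$$\ell(t,w)=\sum_I(|I|-t)^+=\big|\{a\ge0:\ a+t<X,\ r\le w\text{ on }[a,a+t]\}\big|,$$
where $|\cdot|$ is Lebesgue measure. The component containing $0$, if there is one, has length $Y(w)$. Finally, let
$$\psi(t,w)=\mathbf E\,\ell(t,w),\qquad\Phi(t)=\mathbf E\,\psi(t,W),\qquad H(t)=\bar F(t)+\lambda\Phi(t).$$
This agrees with (1.3). Note that $\psi(\cdot,w)$ is convex and nonincreasing, and that
$$\mathbf E(Y(w)-t)^+\le\psi(t,w)\le\mathbf E(X-t)^+ .\tag{2.1}$$

### 2.2 A decomposition into busy periods

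For a level $w$, let $G,Z_0,Z_1,\dots$ be independent and nonnegative, with $G$ integer-valued, $\mathbf P(G\ge n)=\rho_w^n$, and
$$\begin{aligned}\rho_w\,\mathbf P(Z_i>t)&=\lambda\mathbf E(Y(w)-t)^+,\qquad i\ge1,\\(1-\rho_w)\,\mathbf P(Z_0>t)&=\lambda\psi(t,w)-\lambda\mathbf E(Y(w)-t)^+ .\end{aligned}\tag{2.2}$$
If $\rho_w=0$, take $Z_i=0$ for $i\ge1$. Let $\beta_w$ be the law of a busy period of the M/G/1 queue with arrival rate $\lambda$ and job size $Y(w-)$.

The next lemma is the transform formula of [15, Theorem 5.4] in probabilistic form. We include a proof, following the ideas of [15], to cover our conventions.

**Lemma 2.2.** *Given $J$, take the variables above at level $w=W$, and let $V=Z_0+Z_1+\dots+Z_G$. Given $(J,V)$, let $S$ be compound Poisson with Lévy measure*
$$\lambda V\beta_W+\lambda\int_0^X\beta_{W(a)}\,da .\tag{2.3}$$
*Then $T$ has the law of $V+X+S$.*

For SOAP policies we identify $T$ with $V+X+S$.

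### 2.3 Heavy tails and truncated moments

Let $f$ be positive, bounded and nonincreasing on $[0,\infty)$. We write $f\in\mathcal D$ (dominated variation) if $f(t/2)=O(f(t))$. We write $f\in\mathcal I$ (intermediate regular variation [3]) if
$$\lim_{\epsilon\downarrow0}\limsup_{t\to\infty}\frac{f((1-\epsilon)t)}{f(t)}=1 .$$
Regularly varying tails belong to $\mathcal I$, and $\mathcal I\subset\mathcal D$. If $f\in\mathcal D$, iteration gives $f(ut)\le Cu^{-b}f(t)$ for some $b,C$ and all $u\in(0,1]$, $t>0$. Hence
$$\int_0^1u^{p-1}f(ut)\,du=O(f(t))\qquad\text{for all large }p.\tag{2.4}$$

Throughout, $\varphi_t(y)=\min(y/t,1)$. The first lemma below is an inequality of Fuk–Nagaev type [8]. The second is a non-asymptotic counterpart of the busy period estimate in [5]. In both, the constant does not depend on the distribution.

**Lemma 2.3.** *Let $q\ge2$ be an integer and $\epsilon>0$. If $S$ is compound Poisson with Lévy measure $\nu$ on $[0,\infty)$ and $\mathbf ES\le t$, then*
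$$\mathbf P(S>\mathbf ES+\epsilon t)\le C(q,\epsilon)\int\varphi_t^{\,q}\,d\nu .$$

**Lemma 2.4.** *Let $B$ be a busy period of an M/G/1 queue with arrival rate $\lambda$ and job size $N$, where $\lambda\mathbf EN\le\rho$. For every integer $q\ge1$ and every $t>0$,*
$$\mathbf E\varphi_t(B)^q\le C(q,\rho)\,\mathbf E\varphi_t(N)^q .$$

## 3 Main results

Section 3.1 treats general SOAP policies, and Section 3.2 treats arbitrary policies. Sections 3.3 and 3.4 apply the criterion.

### 3.1 Tail asymptotics and the optimality criterion

The first theorem needs no assumption on the tail of $X$.

**Theorem 3.1.** *For every SOAP policy, every integer $p\ge1$ and every $t>0$,*
$$\max\{\bar F(t),\lambda\Phi(t)\}\le\mathbf P(T>t)\le C(p,\rho)\int_0^1u^{p-1}H(ut)\,du .$$
*In particular, for $s>0$, we have $\mathbf ET^s<\infty$ if and only if $\mathbf EX^s+\int_0^\infty t^{s-1}\Phi(t)\,dt<\infty$.*

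For the exact asymptotics, define
$$\Lambda(t)=\lambda\,\mathbf E\left[\frac{\psi(\kappa_Wt,W)}{1-\rho_W}\right],\qquad\text{so that}\qquad\lambda\Phi(t)\le\Lambda(t)\le\frac{\lambda\,\Phi((1-\rho)t)}{1-\rho}.\tag{3.1}$$

**Theorem 3.2.** *If $\bar F\in\mathcal I$ and $H\in\mathcal D$, then*
$$\mathbf P(T>t)\sim\bar F((1-\rho)t)+\Lambda(t),\qquad t\to\infty.\tag{3.2}$$

**Theorem 3.3.** *Consider any SOAP policy.*

1. *If $\bar F\in\mathcal D$, the policy is weakly tail-optimal if and only if $\Phi(t)=O(\bar F(t))$.*
2. *If $\bar F\in\mathcal I$, the policy is strongly tail-optimal if and only if $\Phi(t)=o(\bar F(t))$.*

By part 1, the hypothesis $H\in\mathcal D$ in Theorem 3.2 holds for every weakly optimal SOAP policy. Remark 3.7 shows that it cannot be dropped for the others.

Under FCFS we have $\kappa_W=1$ and $\rho_W=\rho$, and $\Lambda$ is the right-hand side of (1.1). Under SRPT and FB we have $\Phi(t)=\int_t^\infty\bar F(u)^2du=o(\bar F(t))$, which recovers (1.2). If the rank is a fixed function of age, as in [16, 17], then
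$$\Phi(t)=\int_0^\infty\bar F(a+t)\,\mathbf P\Big(W\ge\sup_{[a,a+t]}r\Big)\,da .$$

### 3.2 The best constant over all policies

In this subsection the policy may be any rule under which all jobs have the same response time law. It may idle or use knowledge of the future. Its *tail constant* is $\limsup_{t\to\infty}\mathbf P(T>t)/\bar F((1-\rho)t)$.

**Theorem 3.4.** *Let $\bar F\in\mathcal I$. Every weakly tail-optimal policy satisfies*
$$\liminf_{t\to\infty}\frac{\mathbf P(T>t)}{\bar F((1-\rho)t)}\ge1 .$$
*Consequently, the smallest tail constant over all policies is $1$, and it is attained exactly by the policies satisfying (1.2).*

### 3.3 The Gittins policy with arbitrary information

Let each job carry a filtration $(\mathcal F_a)_{a\ge0}$ satisfying the usual conditions, for which $X$ is a stopping time. The $\sigma$-field $\mathcal F_a$ is what the scheduler knows about the job at age $a$. It may include a class, a noisy prediction, or observations made during service.

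The Gittins rank $\gamma$ and the expected remaining size $\mu$ are taken to be optional processes such that, for every stopping time $\sigma$, on $\{\sigma<X\}$,
$$\gamma(\sigma)=\operatorname*{ess\,inf}_{\tau>\sigma}\frac{\mathbf E[\tau\wedge X-\sigma\mid\mathcal F_\sigma]}{\mathbf P(X\le\tau\mid\mathcal F_\sigma)},\qquad\mu(\sigma)=\mathbf E[X-\sigma\mid\mathcal F_\sigma].\tag{3.3}$$
Here $\tau$ ranges over stopping times; see [14]. Clearly $\gamma\le\mu$. The Gittins policy has $r=\gamma$, and shortest expected remaining processing time (SERPT) has $r=\mu$.

**Theorem 3.5.** *Let $\bar F\in\mathcal I$. Consider a SOAP policy with $r\ge c\gamma$ on $[0,X)$ for a constant $c>0$. Suppose that one of the following holds for a constant $K$:*

1. *$W\le K\sup_{a<X}\gamma(a)$;*
2. *$W\le K\sup_{a<X}\mu(a)$, and $\mathbf E(X-t)^+=O(t\bar F(t))$.*

*Then the policy is strongly tail-optimal.*

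Subject to Assumption 2.1, the first case covers the Gittins policy, any rank within a constant factor of it, and its running maximum. The second does the same for SERPT, and its tail condition holds when $\bar F$ is regularly varying with index below $-1$. The result for Gittins without side information, with Matuszewska indices below $-1$, is [16, Theorem 4.7].

### 3.4 Two families of examples

**Proposition 3.6.** *Let $\bar F$ be regularly varying with index $-\alpha<-1$.*

1. *(Multilevel feedback.) Let $0=b_0<b_1<\cdots\to\infty$, and let $r(a)=n$ on $[b_{n-1},b_n)$. The policy is weakly tail-optimal if and only if $b_{n+1}\bar F(b_n)$ is bounded. It is strongly tail-optimal if and only if $b_{n+1}\bar F(b_n)\to0$.*
2. *(Predicted sizes.) Let $r\equiv X\xi$, where $\xi>0$ is independent of $X$, and let $\xi'$ be an independent copy of $\xi$. The policy is weakly tail-optimal if and only if $\mathbf P(\xi'/\xi>y)=O(1/y)$. It is strongly tail-optimal if and only if $\mathbf P(\xi'/\xi>y)=o(1/y)$.*

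For exponentially distributed predictions, a model studied in [11], we have $\mathbf P(\xi'/\xi>y)=1/(1+y)$. That policy is therefore weakly but not strongly tail-optimal. With lognormal errors it is strongly tail-optimal.

**Remark 3.7.** If $H\notin\mathcal D$, several large jobs can matter more than one. Take $\bar F(t)\sim t^{-\alpha}$ with $1<\alpha<2$, a load $\rho\le1/3$, and multilevel feedback with $b_{n+1}=e^{b_n}$. Put $t_n=3b_n/2$. Only worst ranks above $n$ contribute to $\Phi(b_n)$, so $\Phi(b_n)\le\bar F(b_n)\mathbf EX$. By (3.1), the right-hand side of (3.2) at $t_n$ is $O(b_n^{-\alpha})$. However, Lemma 2.2 gives
$$\mathbf P(T>t_n)\ge\mathbf P\big(W=n,\ G\ge2,\ Z_1\wedge Z_2>\tfrac34b_n\big)\ge c\,(\log b_n)^{-\alpha}\,b_n^{2-2\alpha},$$
which is of larger order.

## 4 Proofs of Section 2

**Proof of Lemma 2.2.** Suppose first that the rank paths are step functions, and let a tagged job arrive at time $0$. Set $w_1=W$, and let $a_1$ be the age at which its last stage of rank $w_1$ ends. Recursively, let $w_{i+1}<w_i$ be the highest rank among the later stages, and let $a_{i+1}$ be the age at which the last stage of that rank ends. Let $s_i$ be the time at which the job finishes the stage defining $a_i$.

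The *$w$-work* of a job is the service it needs until it leaves or is in a stage of rank above $w$. Let $U$ be the total $w_1$-work found at time $0$.

Before $s_1$ the tagged job has rank at most $w_1$. So no earlier job is served at a rank above $w_1$, and no later job is served at rank $w_1$ or above. When the tagged job finishes its last stage of rank $w_1$ it has top priority, so all the service that these restrictions allow has been given. Hence $s_1$ is the time needed to clear initial work $U+a_1$ together with Poisson arrivals of size $Y(w_1-)$.

The other jobs present at $s_i$ have rank at least $w_i$, and receive no more service while the tagged job remains. Thus $s_{i+1}-s_i$ is the time needed to clear work $a_{i+1}-a_i$ together with fresh arrivals of size $Y(w_{i+1}-)$. Given $(J,U)$, these times are independent by the strong Markov property. The time to clear initial work $v$ is $v$ plus a Poisson$(\lambda v)$ number of independent busy periods. Since $W(a)=w_i$ for $a_{i-1}<a<a_i$, with $a_0=0$, we obtain (2.3) with $U$ in place of $V$.

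We next find the stationary law of the total $w$-work $U$, which is also its law at Poisson arrivals. This is a vacation decomposition in the sense of [7]. The process decreases at unit rate when positive, and $\mathbf P(U>0)=\lambda\psi(0,w)$. It jumps by $Y(w)$ at arrivals. It also jumps by $|I|$ when a job enters a component $I\not\ni0$. Such a jump starts from zero, since that job was being served at a rank above $w$. Balancing the changes of $e^{-sU}$ over a busy cycle gives
$$s\,\mathbf E[e^{-sU};U>0]=\lambda\,\mathbf Ee^{-sU}\,\mathbf E\big[1-e^{-sY(w)}\big]+\lambda\,\mathbf E\sum_{I\not\ni0}\big(1-e^{-s|I|}\big).$$
Divide by $s$ and use (2.2), noting that $(1-\rho_w)\mathbf P(Z_0=0)=1-\lambda\psi(0,w)$. The result is
$$\mathbf Ee^{-sU}=\frac{(1-\rho_w)\,\mathbf Ee^{-sZ_0}}{1-\rho_w\,\mathbf Ee^{-sZ_1}},$$
which is the transform of $Z_0+\dots+Z_G$.

For general paths, write $w^{(n)}=2^{-n}\lceil2^nw\rceil$. Rounding up commutes with suprema. So the formula for the rounded policy uses $Y(w^{(n)})$, $\psi(\cdot,w^{(n)})$ and $Y(w^{(n)}-2^{-n})$ in place of $Y(w)$, $\psi(\cdot,w)$ and $Y(w-)$. The first three converge monotonically to the last three. Hence, for fixed $J$, the laws of $V$ and of the busy periods converge, the latter by monotone convergence in their branching representation. The law of $T$ therefore converges to the stated one. ∎

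**Proof of Lemma 2.3.** By scaling, take $t=1$. Put $x=\int\varphi_1^q\,d\nu$. We may assume that $x\le1$. A jump above $1$ occurs with probability at most $x$.

Let $S'$ be the sum of the remaining jumps. Its cumulants are $k_i=\int_{[0,1]}y^i\nu(dy)$, and $k_1\le1$. Hölder's inequality gives $k_i\le x^{(i-1)/(q-1)}$ for $2\le i\le q$, while $k_i\le x$ for $i\ge q$. With $n=2(q-1)$, it follows that $k_i\le x^{i/n}$ for $2\le i\le n$.

The $n$th central moment is a sum of products of cumulants, indexed by the partitions of $\{1,\dots,n\}$ without singletons. Each product is at most $x$. Hence $\mathbf E(S'-\mathbf ES')^n\le C(q)x$. Since $n$ is even and $\mathbf ES'\le\mathbf ES$, Markov's inequality finishes the proof. ∎

**Proof of Lemma 2.4.** Let $A(s)$ be the work arriving in $[0,s]$. Put $v=(1-\rho)t/2$ and $\tau=\inf\{s:v+A(s)\le s\}$. If $\tau>t$, then $A(t)>t-v\ge\mathbf EA(t)+v$. By Lemma 2.3,
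$$\mathbf P(\tau>t)\le C\lambda t\,\mathbf E\varphi_t(N)^{q+1}.$$
Also $\mathbf P(\tau>t)\le1/2$, because $\mathbf E\tau\le t/2$. On the other hand, $\tau$ contains a Poisson$(\lambda v)$ number of busy periods, so $\mathbf P(\tau>t)\ge1-e^{-\lambda v\mathbf P(B>t)}$. Using $-\log(1-z)\le2z$ on $[0,1/2]$, we get
$$\mathbf P(B>t)\le C\,\mathbf E\varphi_t(N)^{q+1}\qquad\text{for all }t>0.$$
Therefore
$$\mathbf E\varphi_t(B)^q=q\int_0^1u^{q-1}\mathbf P(B>ut)\,du\le C\,\mathbf E\int_0^1qu^{q-1}\varphi_{ut}(N)^{q+1}du .$$
With $z=\varphi_t(N)$, the inner integral equals $z^q+qz^{q+1}\int_z^1u^{-2}du\le(q+1)z^q$. ∎

## 5 Proofs of Section 3.1

We compare $T$ with its conditional mean. By Lemma 2.2 and the formula for the mean busy period,
$$m:=\mathbf E[T\mid J,V]=R+\frac V{\kappa_W},\qquad R:=\int_0^X\frac{da}{\kappa_{W(a)}} .$$
In particular, $V+X\le m\le(V+X)/(1-\rho)$. The argument has three steps.

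- Proposition 5.1 replaces $T$ by $m$.
- Proposition 5.2 expresses the tail of $m$ through its individual terms.
- Proposition 5.3 shows that $R$ may be replaced by $X/(1-\rho)$.

Fix an integer $p\ge1$, and define
$$g_t(w)=\lambda p\int_0^1u^{p-1}\psi(ut,w)\,du .$$
We use the identity $\mathbf E\varphi_t(Z)^p=p\int_0^1u^{p-1}\mathbf P(Z>ut)\,du$. Together with (2.2), it gives
$$g_t(w)=\rho_w\,\mathbf E\varphi_t(Z_1)^p+(1-\rho_w)\,\mathbf E\varphi_t(Z_0)^p,\tag{5.1}$$
$$\mathbf E\varphi_t(X)^p+\mathbf Eg_t(W)=p\int_0^1u^{p-1}H(ut)\,du .\tag{5.2}$$
In this section $\epsilon\in(0,1)$, and $C$ denotes constants depending only on $p$, $\rho$ and $\epsilon$.

**Proposition 5.1.** *For every $t>0$:*

1. *$\mathbf E[\varphi_t(V)^p\mid J]\le Cg_t(W)$.*
2. *On $\{m\le(1-\epsilon)t\}$, we have $\mathbf P(T>t\mid J,V)\le C\big(\varphi_t(V)+\varphi_t(X)\big)g_t(W)$.*
3. *On $\{m\ge(1+\epsilon)t\}$, we have $\mathbf P(T\le t\mid J,V)\le C'/t$, where $C'$ is nonrandom and independent of $t$.*

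**Proposition 5.2.** *Let $\Psi_0(t)=\mathbf P(R>t)+\Lambda(t)$ and $D_t=\mathbf E[g_t(W)^2+g_t(W)\varphi_t(X)]$. Then*
$$\Psi_0(t)-CD_t\le\mathbf P(m>t)\le\Psi_0((1-\epsilon)t)+CD_t .$$

**Proposition 5.3.** *If $\bar F\in\mathcal I$ and $H\in\mathcal D$, then $\mathbf P(R>t)=\bar F((1-\rho)t)+o(H(t))$.*

**Proof of Theorem 3.1.** We have $T\ge\max(X,V)$. By (2.2),
$$\mathbf P(V>t\mid J)\ge\mathbf P(G\ge1,Z_1>t\mid J)+\mathbf P(G=0,Z_0>t\mid J)=\lambda\psi(t,W).$$
This proves the lower bound. For the upper bound, Proposition 5.1(2) with $\epsilon=1/2$ gives
$$\mathbf P(T>t)\le\mathbf P\big(V+X>\tfrac12(1-\rho)t\big)+C\,\mathbf Eg_t(W).$$
The first term is at most $C\,\mathbf E[\varphi_t(V)^p+\varphi_t(X)^p]$. Now apply Proposition 5.1(1) and (5.2). The statement on moments follows by taking $p>s$ and integrating both bounds against $t^{s-1}dt$. ∎

**Proof of Theorem 3.2.** Choose $p$ so that (2.4) holds for $H$. Then $\mathbf Eg_t(W)=O(H(t))$ by (5.2). By (2.1) and dominated convergence, $\eta_t:=\sup_wg_t(w)\to0$. For each $\delta>0$,
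$$\begin{aligned}\mathbf E[g_t(W)^2]&\le\eta_t\,\mathbf Eg_t(W),\\\mathbf E[g_t(W)\varphi_t(V)]&\le(C\eta_t)^{1/p}\,\mathbf Eg_t(W),\\\mathbf E[g_t(W)\varphi_t(X)]&\le\delta\,\mathbf Eg_t(W)+\eta_t\bar F(\delta t).\end{aligned}$$
The second line uses Jensen's inequality and Proposition 5.1(1). Hence all three expectations are $o(H(t))$.

Let $\Psi(t)$ be the right-hand side of (3.2). Since $H\in\mathcal D$, (3.1) shows that $\Psi(ct)$ and $H(ct)$ are of the same order as $H(t)$ for each fixed $c>0$. The three propositions now give
$$\Psi((1+\epsilon)t)-o(H(t))\le\mathbf P(T>t)\le\Psi((1-\epsilon)^2t)+o(H(t)).$$
It remains to check that $\Psi\in\mathcal I$. The function $\Lambda$ is convex and nonincreasing. Comparing its slopes on $[(1-\epsilon)t,t]$ and $[t/4,t/2]$, we find for $\epsilon\le1/2$ that
$$0\le\Lambda((1-\epsilon)t)-\Lambda(t)\le4\epsilon\,\Lambda(t/4).$$
As $\Lambda(t/4)=O(\Psi(t))$ and $\bar F\in\mathcal I$, we get $\Psi\in\mathcal I$. Letting $\epsilon\downarrow0$ completes the proof. ∎

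**Proof of Theorem 3.3.** Part 1 follows from Theorem 3.1 and (2.4).

For part 2, each of the two conditions implies $\Phi=O(\bar F)$, by part 1. Then $H\in\mathcal D$, and (3.2) applies. So (1.2) holds if and only if $\Lambda=o(\bar F)$. By (3.1), this is equivalent to $\Phi=o(\bar F)$. ∎

We turn to the three propositions.

**Proof of Proposition 5.1.** *Part 1.* Since $\varphi_t$ is subadditive,
$$\varphi_t(V)^p\le(G+1)^{p-1}\sum_{i=0}^G\varphi_t(Z_i)^p .$$
For fixed integers $j,k\ge0$, the bound $\rho_w\le\rho$ gives
$$\mathbf E[(G+1)^k;\,G\ge j]\le C(j,k,\rho)\,\rho_w^{\,j}.\tag{5.3}$$
Use (5.3) with $j=0$ for $Z_0$ and with $j=1$ for the other terms. The claim follows from (5.1).

*Part 2.* Direct integration shows that
$$t\,\varphi_t(y)^{p+1}\le(p+1)\,p\int_0^1u^{p-1}(y-ut)^+du,$$
with equality for $y\le t$. By (2.1), this yields $\lambda t\,\mathbf E\varphi_t(Y(w))^{p+1}\le(p+1)g_t(w)$. Since $Y(v-)\le Y(w)$ for $v\le w$, Lemma 2.4 gives
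$$\lambda\int\varphi_t^{\,p+1}d\beta_v\le\frac{Cg_t(w)}t,\qquad v\le w .$$
On $\{m\le(1-\epsilon)t\}$, the conditional mean of $S$ is at most $t$, and $T>t$ forces $S$ to exceed that mean by $\epsilon t$. Lemma 2.3 and (2.3) bound the conditional probability by $C(V+X)g_t(W)/t$. This is the claim, because $V+X\le t$.

*Part 3.* Every $\beta_w$ is stochastically dominated by the law of the busy period $B$ with job size $X$. Choose $K$ with $\lambda\mathbf E(B-K)^+\le\epsilon/4$, and truncate each jump of $S$ at $K$. This gives a variable $T'\le T$ with conditional mean at least $(1-\epsilon/4)m$ and conditional variance at most $\lambda K^2m$. If $m\ge(1+\epsilon)t$, then $t\le(1-\epsilon/2)m$. Chebyshev's inequality gives the claim with $C'=16\lambda K^2/\epsilon^2$. ∎

**Proof of Proposition 5.2.** Write $m=\zeta_1+\dots+\zeta_{G+2}$, where the terms are $R$ and $Z_0/\kappa_W,\dots,Z_G/\kappa_W$. Let $n_t$ be the number of terms above $t$. At level $w$ we have $\mathbf EG=\rho_w/(1-\rho_w)$, so (2.2) gives
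$$\mathbf E\,\#\{0\le i\le G:Z_i>\kappa_wt\}=\frac{\lambda\psi(\kappa_wt,w)}{1-\rho_w}.$$
Therefore $\mathbf En_t=\Psi_0(t)$. To control pairs of large terms, set
$$\Delta_t=(G+1)^p\sum_{i<j}\varphi_t(\zeta_i)^p\varphi_t(\zeta_j)^p .$$
Condition on $J$. For a pair containing exactly $j\in\{0,1,2\}$ of the variables $Z_1,Z_2,\dots$, apply (5.3) with that $j$. Using independence, (5.1), $\kappa_W\ge1-\rho$ and $R\le X/(1-\rho)$, we get
$$\mathbf E[\Delta_t\mid J]\le C\big(g_t(W)^2+g_t(W)\varphi_t(X)^p\big).$$
Hence $\mathbf E\Delta_t\le CD_t$.

For the lower bound, take expectations in
$$\mathbf 1\{m>t\}\ge n_t-\binom{n_t}2\ge n_t-\Delta_t .$$
For the upper bound, suppose that $m>t$ and $n_{(1-\epsilon)t}=0$. Removing the largest term leaves $G+1$ terms with sum above $\epsilon t$. So the two largest terms both exceed $\epsilon t/(G+1)$, and $(G+1)^p\Delta_t\ge\epsilon^{2p}$. The estimate above applies equally to $(G+1)^p\Delta_t$, since (5.3) allows any power of $G+1$. Thus
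$$\mathbf P(m>t)\le\mathbf En_{(1-\epsilon)t}+\epsilon^{-2p}\,\mathbf E[(G+1)^p\Delta_t]\le\Psi_0((1-\epsilon)t)+CD_t .\qquad∎$$

**Proof of Proposition 5.3.** The upper bound follows from $R\le X/(1-\rho)$. For the lower bound, we show that a large job which is served faster than this contributes heavily to $\Phi$.

Fix $\delta\in(0,1)$. For a level $v$, we have $Y(v-)=X$ on $\{W<v\}$. Hence
$$\kappa_v-(1-\rho)=\lambda\mathbf E[X-Y(v-)]\le\lambda\mathbf E[X;W\ge v].$$
Since $X$ is integrable, there is $c_\delta>0$ such that
$$\kappa_v>1-\rho+\delta\quad\Longrightarrow\quad\mathbf P(W\ge v)\ge c_\delta .\tag{5.4}$$

Now put $v=W((1-\delta)X)$, and let
$$\mathcal B=\{X>(1-\rho)t,\ \kappa_v>1-\rho+\delta\},\qquad s=\tfrac12\delta(1-\rho)t .$$
The rank is at most $v$ on $[(1-\delta)X,X)$. So on $\mathcal B$ we have $\ell(s,w)\ge s$ for all $w\ge v$. Let $W'$ be a copy of $W$ independent of $J$. By (5.4),
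$$\Phi(s)=\mathbf E\,\ell(s,W')\ge c_\delta\,s\,\mathbf P(\mathcal B).$$
Since $H\in\mathcal D$, it follows that $\mathbf P(\mathcal B)=O(H(t)/t)$.

For $a\le(1-\delta)X$ we have $\kappa_{W(a)}\le\kappa_v$, so $R\ge(1-\delta)X/\kappa_v$. Therefore
$$\mathbf P(R>t)\ge\bar F\Big(\frac{1-\rho+\delta}{1-\delta}\,t\Big)-\mathbf P(\mathcal B).$$
Let $t\to\infty$ and then $\delta\downarrow0$, using $\bar F\in\mathcal I$. ∎

## 6 Proofs of Sections 3.2–3.4

Theorem 3.4 is proved by a direct counting argument. The other two results are proved by estimating $\Phi$ and applying Theorem 3.3.

### 6.1 Proof of Theorem 3.4

The idea, due to [18], is that finishing a large job early leaves many other jobs waiting. Number the jobs in order of arrival, with arrival times $A_j$, sizes $X_j$ and response times $T_j$.

Fix $\delta\in(0,\rho/4)$, choose $K$ with $\lambda\mathbf E[X\wedge K]>\rho-\delta$, and let $n=\lfloor\lambda(1-2\delta)t\rfloor$. Define
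$$\mathcal G_j=\Big\{A_{j+n}-A_j\le(1-\delta)t,\ \ \sum_{i=j+1}^{j+n}X_i\wedge K\ge(\rho-3\delta)t\Big\},$$
$$\mathcal E_j=\mathcal G_j\cap\{X_j>(1-\rho+4\delta)t,\ T_j\le t\}.$$
The event $\mathcal G_j$ is independent of $X_j$. Its probability does not depend on $j$, and tends to $1$ by the law of large numbers. Hence
$$\mathbf P(T>t)\ge\mathbf P(\mathcal G_1)\,\bar F((1-\rho+4\delta)t)-\frac1n\sum_{j=1}^n\mathbf P(\mathcal E_j).\tag{6.1}$$

On $\mathcal E_j$, the jobs $j+1,\dots,j+n$ receive less than $(\rho-4\delta)t$ service by time $A_j+t$. So at least $\delta t/K$ of them are unfinished at that time, and each of these has response time above $\delta t$. Markov's inequality and weak optimality give
$$\mathbf P\Big(\bigcup_{j=1}^n\mathcal E_j\Big)\le\frac K{\delta t}\sum_{i=1}^{2n}\mathbf P(T_i>\delta t)=O(\bar F(t)).$$
For $i\ne j$ we have $\mathbf P(\mathcal E_i\cap\mathcal E_j)\le\bar F((1-\rho)t)^2$. By Bonferroni's inequality,
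$$\frac1n\sum_{j=1}^n\mathbf P(\mathcal E_j)\le O\big(\bar F(t)/n\big)+n\bar F((1-\rho)t)^2=o(\bar F(t)),$$
because $t\bar F(t)\to0$. Insert this in (6.1), and let $t\to\infty$ and then $\delta\downarrow0$. This proves the first assertion.

A policy that is not weakly optimal has an infinite tail constant. SRPT has tail constant $1$ by Theorem 3.3. The second assertion follows. ∎

### 6.2 Proof of Theorem 3.5

We need two lemmas. The first shows that intervals of low Gittins rank are short. The second bounds the tail of the worst rank.

**Lemma 6.1.** *If $r\ge c\gamma$, then for all $t,w>0$,*
$$\psi(t,cw)\le2^{-\lfloor t/(8w)\rfloor}\,\mathbf E(X-t/2)^+ .$$

**Lemma 6.2.** *For every $v>0$,*
$$\mathbf P\Big(\sup_{a<X}\gamma(a)>v\Big)\le2\bar F(v/2),\qquad\mathbf P\Big(\sup_{a<X}\mu(a)>v\Big)\le\frac2v\,\mathbf E(X-v/2)^+ .$$

**Proof of Theorem 3.5.** In either case, Lemma 6.2 gives $\mathbf P(W>v)=O(\bar F(v))$. By (2.4), $\mathbf E\varphi_t(W)^p=O(\bar F(t))$ for large $p$. Lemma 6.1 implies
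$$\psi(t,w)\le C(p,c)\,\varphi_t(w)^p\,\mathbf E(X-t/2)^+$$
for $w>0$, and by monotonicity also for $w=0$. Since $W\ge0$, we obtain
$$\Phi(t)=O\big(\bar F(t)\,\mathbf E(X-t/2)^+\big)=o(\bar F(t)).$$
Theorem 3.3 completes the proof. ∎

**Proof of Lemma 6.1.** We use the standard reading of the Gittins rank as the break-even reward in a stopping problem; see [14]. Fix $a\ge0$ and put
$$M_b=b\wedge X-2w\,\mathbf 1\{X\le b\}.$$
Let $\mathcal S$ be the set of stopping times $\tau$ with $a\le\tau\le X\vee a$ and $\mathbf E[M_\tau\mid\mathcal F_a]\le M_a$. It contains $a$. It is closed under increasing limits, because $\tau_n\uparrow\tau$ implies $M_\tau\le\lim M_{\tau_n}$, and $|M|\le X+2w$.

Choose an increasing sequence in $\mathcal S$ such that $\mathbf E\tau_{n+1}$ is within $1/n$ of the supremum of $\mathbf E\tau$ over the elements $\tau\ge\tau_n$ of $\mathcal S$. Its limit $\sigma$ is a maximal element of $\mathcal S$.

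We claim that $\gamma(\sigma)\ge2w$ on $\{\sigma<X\}$. Otherwise, (3.3) provides a stopping time $\tau>\sigma$ such that $\mathbf E[M_\tau-M_\sigma\mid\mathcal F_\sigma]<0$ on an $\mathcal F_\sigma$-measurable subset of $\{\sigma<X\}$ of positive probability. Replacing $\sigma$ by $\tau\wedge X$ on that subset would contradict maximality.

Let $\mathcal A(a,s)=\{a+s<X,\ \gamma\le w\text{ on }[a,a+s]\}$, which belongs to $\mathcal F_{a+s}$. By the claim, $\sigma>a+4w$ on $\mathcal A(a,4w)$. Since $\sigma\in\mathcal S$, we also have $\mathbf E[\sigma-a\mid\mathcal F_a]\le2w$. Thus, for every $a\ge0$,
$$\mathbf P(\mathcal A(a,4w)\mid\mathcal F_a)\le\tfrac12 .$$
Now $\mathcal A(a,s+4w)=\mathcal A(a,s)\cap\mathcal A(a+s,4w)$. Iterating from $s=t/2$ gives
$$\mathbf P(\mathcal A(a,t))\le2^{-\lfloor t/(8w)\rfloor}\bar F(a+t/2).$$
Since $r\le cw$ implies $\gamma\le w$, integration over $a$ proves the lemma. ∎

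**Proof of Lemma 6.2.** Let $\sigma$ be a stopping time such that $\sigma<X$ and $\gamma(\sigma)>v$ on $\{\sigma<\infty\}$. Taking $\tau=\sigma+v/2$ in (3.3) shows that $\mathbf P(X>\sigma+v/2\mid\mathcal F_\sigma)\ge1/2$ on this event. So $\mathbf P(\sigma<\infty)\le2\bar F(v/2)$.

If instead $\sigma<X$ and $\mu(\sigma)>v$ on $\{\sigma<\infty\}$, then
$$v\,\mathbf P(\sigma<\infty)\le\mathbf E[X;\sigma<\infty]\le\tfrac v2\,\mathbf P(\sigma<\infty)+\mathbf E(X-v/2)^+ .$$
In both cases, the optional section theorem [6, IV.84] shows that the probability to be bounded is the supremum of $\mathbf P(\sigma<\infty)$ over such $\sigma$. ∎

### 6.3 Proof of Proposition 3.6

In part 1, $W=n$ exactly when $b_{n-1}<X\le b_n$, and $\psi(t,n)=\mathbf E(X\wedge b_n-t)^+$. Hence
$$\Phi(t)=\int_t^\infty\bar F(u)h(u)\,du,\qquad h(u)=\bar F(b_n)\ \text{ for }b_n\le u<b_{n+1}.$$
In part 2, with $(X',\xi')$ an independent copy of $(X,\xi)$,
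$$\Phi(t)=\mathbf E[(X-t)^+h(X)],\qquad h(u)=\mathbf P(X'\xi'/\xi\ge u).$$
In both cases $h$ is nonincreasing, and therefore
$$t\big(\bar F(2t)-\bar F(3t)\big)h(3t)\le\Phi(t)\le h(t)\,\mathbf E(X-t)^+ .$$
By regular variation and Karamata's theorem, the factors multiplying $h$ are both of order $t\bar F(t)$. So $\Phi=O(\bar F)$ if and only if $uh(u)$ is bounded, and $\Phi=o(\bar F)$ if and only if $uh(u)\to0$.

In part 1, the supremum of $uh(u)$ over $[b_n,b_{n+1})$ is $b_{n+1}\bar F(b_n)$. In part 2, put $k(y)=y\,\mathbf P(\xi'/\xi\ge y)$. Then
$$\bar F(1)\,k(u)\le uh(u)=\mathbf E[X\,k(u/X)].$$
Since $\mathbf EX<\infty$, the function $uh(u)$ is bounded if and only if $k$ is. By dominated convergence, it tends to zero if and only if $k$ does. Both parts now follow from Theorem 3.3. ∎
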